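\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newcommand\subsubsec[1]{\textbullet~\emph{#1.}~}
\newcommand\arXiv[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\def\bfs{\boldsymbol}
\def\ms{\medskip}
\def\pa{\partial}
\def\bp{{\bar\partial}}
\def\sm{\setminus}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ve{\varepsilon}
\def\SLE{\mathrm{SLE}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{eg*}{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A generating function for radial SLE observables]{A generating function for radial SLE martingale-observables}
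\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kang and Makarov that, once the one-leg operator is inserted, every correlation function in the extended OPE family of the modified Gaussian free field is a radial SLE martingale-observable.
We show that these correlation functions are domain-independent combinations of Taylor coefficients of an explicit holomorphic function, and that the neutrality condition makes this function a stochastic exponential.
\end{abstract}

\maketitle

\section{Introduction and results} \label{sec: intro}

In this paper we derive the main theorem of Kang and Makarov \cite{KM12} from It\^o's formula and Taylor expansion.
The theorem concerns the fields obtained from a central charge modification of the Gaussian free field by differentiation, exponentiation and operator product expansion (OPE).
It asserts that their correlation functions, taken with a one-leg operator on the boundary, are local martingales along radial SLE.
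For its origins in physics, see \cite{BB04} and \cite{Cardy04}.
The proof in \cite{KM12} constructs a stress tensor, establishes Ward's identities for each kind of field, carries them through a renormalization at the target point, and combines them with level two degeneracy to obtain a BPZ-Cardy equation.
The chordal theory \cite{KM13} and the later extensions \cite{KM21}, \cite{ABK24} also go through such equations.

\ms We use none of these tools.
If the singularities on the diagonals are removed from the correlation function of a vertex field, what remains is a holomorphic function $Z$ of the charges and the points.
The singularities are the same in every domain, and therefore each correlation function of the family is a domain-independent combination of Taylor coefficients of $Z$ (Proposition~\ref{Taylor}).
Along SLE, $Z$ is a stochastic exponential (Proposition~\ref{exponential}).
Cauchy's formula then gives the theorem.

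\ms Both steps build on known ideas.
The couplings of SLE with the free field rest on the fact that the mean of the field is a local martingale whose bracket compensates the variation of the Green's function; see Schramm-Sheffield \cite{SS13}, Dub\'edat \cite{Dubedat09} and Izyurov-Kyt\"ol\"a \cite{IK13}.
This fact gives the martingale property of the $n$-point functions of the field itself (\cite{BBC09}, \cite{TV15}), and Lemma~\ref{Ito} is a chiral form of it.
Schramm and Wilson \cite{SW05} obtained the positive multi-point vertex martingales by It\^o's calculus.
Kang and Makarov note that some vertex observables are exponential martingales of bosonic ones, and they check the 1-point vertex fields directly (Subsections~4.4 and 5.1 in \cite{KM12}).
Subtracting only the universal singularity of the covariance is the conformal normal ordering of physicists, see Chapter~2 in \cite{Polchinski98}.
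What we add is a computation that treats all chiral and rooted charges at once, together with the reduction of the whole OPE family to that computation.

\ms \subsection{Radial SLE and martingale-observables} \label{ss: MO}
Let $D$ be a simply connected domain with a marked boundary point (prime end) $p$ and a marked interior point $q,$ and let $w:(D,p,q)\to(\D,1,0)$ be the conformal map.
We fix $\kappa>0$ and put
$$a=\sqrt{2/\kappa},\qquad b=a(\kappa/4-1).$$
Given a standard Brownian motion $B_t,$ radial $\SLE_\kappa$ is the flow
\begin{equation} \label{eq: Loewner}
\pa_t g_t=g_t\,\frac{1+w_t}{1-w_t},\qquad w_t=e^{-i\sqrt\kappa B_t}g_t,\qquad g_0=w.
\end{equation}
The points where the solution survives beyond time $t$ form a domain $D_t,$ and $w_t$ maps $(D_t,\gamma_t,q)$ conformally onto $(\D,1,0),$ where $\gamma_t$ is the tip of the curve.

\ms Choose distinct points $z_1,\cdots,z_n\in D\sm\{q\},$ and arbitrary local coordinates near them and near $q.$
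All derivatives, and all differences of nearby points, refer to these coordinates.
Every correlation function $M=M_{D,p,q}(z_1,\cdots,z_n)$ considered below is an expression in $w,$ and $M_t=M_{D_t,\gamma_t,q}(z_1,\cdots,z_n)$ is the same expression in $w_t.$
Branches of logarithms and powers are chosen freely at $t=0$ and continued in $t.$
We call $M$ a \emph{martingale-observable} if, for all these choices, $M_t$ is a local martingale on $[0,\tau),$ where $\tau$ is the first time at which some $z_l$ leaves $D_t.$

\ms \subsection{Vertex fields} \label{ss: O}
We restate the definitions of \cite{KM12} in a compact notation.

\ms \subsubsec{Signed points}
To each point $z$ we attach two \emph{signed points} $z^+$ and $z^-.$
Functions of signed points are always extended by the rule that \emph{reversing all signs conjugates the value}.
Set
\begin{gather*}
L(z^+,\zeta^+)=\log\big(w(z)-w(\zeta)\big)\quad(z\ne\zeta),\qquad L(z^+,z^+)=\log w'(z),\\
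L(z^+,\zeta^-)=\log\big(1-w(z)\overline{w(\zeta)}\big),\\
\beta(z^+)=-b\log\frac{w'(z)}{w(z)}\quad(z\ne q),\qquad \beta(q^+)=0.
\end{gather*}
A \emph{divisor} $\bfs\sigma=\sum\sigma_j\cdot x_j$ is a finite list of charges $\sigma_j\in\C$ placed at signed points $x_j.$
It is \emph{neutral} if $\sum\sigma_j=0.$
For a function $f$ of one signed point and a function $F$ of two, we write
$$f[\bfs\sigma]=\sum_j\sigma_jf(x_j),\qquad
F[\bfs\sigma]=\frac12\sum_j\sigma_j^2F(x_j,x_j)+\sum_{j<k}\sigma_j\sigma_kF(x_j,x_k).$$
Reordering the list adds constants in $\pi i\Z$ to the terms $L(x_j,x_k).$
We regard these constants as part of the choice of branches.

\ms \subsubsec{Rooted multi-vertex fields}
The Dirichlet Gaussian free field splits formally into chiral parts, $\Phi_{(0)}=\Phi^+_{(0)}+\Phi^-_{(0)}.$
Let $\Phi_{(0)}[\bfs\sigma]$ be the linear combination to which a charge $\sigma$ at $z^\pm$ contributes $\pm\sigma\,\Phi^\pm_{(0)}(z).$
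These are formal centered Gaussians with
$$\E\,\Phi_{(0)}[\bfs\sigma]\,\Phi_{(0)}[\bfs\sigma']=-\sum_{j,k}\sigma_j\sigma_k'\,L(x_j,x_k').$$
Expectations and products are defined by Wick's rules
\begin{equation} \label{eq: Wick}
\E\,e^{\odot\xi}=1,\qquad e^{\odot\xi}\star e^{\odot\eta}=e^{\E\,\xi\eta}\,e^{\odot(\xi+\eta)},
\end{equation}
and by the rules obtained from these by differentiation.
The points of $D\sm\{q\}$ on which a field depends are its \emph{nodes}.
The factors of a product must have different nodes, but all of them may carry charges at $q^\pm.$
For a neutral divisor with distinct signed points, the \emph{rooted multi-vertex field} is
\begin{equation} \label{eq: O}
\OO[\bfs\sigma]=e^{\beta[\bfs\sigma]+L[\bfs\sigma]}\,e^{\odot i\Phi_{(0)}[\bfs\sigma]}.
\end{equation}
If the charges at $z_j^+,z_j^-,q^+,q^-$ are $\sigma_j,\sigma_{j*},\sigma_q,\sigma_{q*},$ and $w_j=w(z_j),$ then the first factor in \eqref{eq: O} is the product of
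$$w'(q)^{\sigma_q^2/2}\prod_j(w_j')^{\sigma_j^2/2-b\sigma_j}\,w_j^{(b+\sigma_q)\sigma_j}\prod_{j<k}(w_j-w_k)^{\sigma_j\sigma_k},$$
of its analogue with $\bar w$ and starred charges, and of $\prod_{j,k}(1-w_j\bar w_k)^{\sigma_j\sigma_{k*}}.$
This is the definition in Subsection~3.5 of \cite{KM12}.
By \eqref{eq: Wick},
\begin{equation} \label{eq: star}
\OO[\bfs\sigma]\star\OO[\bfs\sigma']=\OO[\bfs\sigma+\bfs\sigma'],
\end{equation}
so $\star$ is the normalized tensor product of \cite{KM12}.
It is the ordinary tensor product when at most one factor involves $q.$

\ms \subsubsec{One-leg operator}
Let $\bfs a=a\cdot p^+-\frac a2\cdot q^+-\frac a2\cdot q^-.$
The \emph{one-leg operator} is $\Psi=\OO[\bfs a],$ and its insertion is defined by
\begin{equation} \label{eq: hat E}
\wh\E\,X=\frac{\E[\Psi\star X]}{\E\,\Psi}=\E\big[e^{\odot i\Phi_{(0)}[\bfs a]}\star X\big].
\end{equation}
The last expression involves $p$ only through $w(p)=1.$
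In \cite{KM12} the exponent $i\Phi_{(0)}[\bfs a]$ is also written as $-\frac a2\wt\Phi_{(0)}(p,q).$

\ms \subsection{The extended OPE family} \label{ss: F}
For a neutral divisor $\bfs\nu,$ let $\pa_{\bfs\nu}$ be differentiation with respect to the charges in the direction $\bfs\nu.$
We call the fields
\begin{equation} \label{eq: generators}
\pa_{\bfs\nu_1}\cdots\pa_{\bfs\nu_k}\OO[\bfs\sigma],\qquad(k\ge0;\ \bfs\sigma,\bfs\nu_1,\cdots,\bfs\nu_k\textrm{ neutral}),
\end{equation}
\emph{generators}.
If $\zeta$ and $z$ are two nodes of a field, then its \emph{OPE coefficients} are the coefficients of its asymptotic expansion, as $u=\zeta-z\to0,$ in the scale
\begin{equation} \label{eq: scale}
u^\lambda\,\bar u^{\lambda_*}(\log u)^k(\log\bar u)^{k_*},\qquad(\lambda,\lambda_*\in\C;\ k,k_*=0,1,\cdots).
\end{equation}
The \emph{OPE product} $X*Y$ is the coefficient of $1$ in the expansion of $X(\zeta)\star Y(z).$
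As usual, derivatives and expansions are understood within correlations: they commute with $\E$ and with multiplication by a field located at other points.
Charges at $q$ make no difference here, because contractions of $q^\pm$ with $q^\pm$ do not depend on the nodes.
In particular, these operations commute with $\wh\E.$

\ms Let $\FF$ be the smallest collection of multi-point fields that contains the generators and is closed under linear combinations, $\star$-products, the derivatives $\pa,\bp$ at any node, and passage to any OPE coefficient.

\begin{thm}[Kang-Makarov] \label{main}
For every $\kappa>0$ and every $X\in\FF,$ the correlation function $\wh\E\,X$ is a martingale-observable for radial $\SLE_\kappa.$
\end{thm}

This statement includes Theorem~1.1 of \cite{KM12} (tensor products in the OPE family), Theorem~1.2 there (neutral rooted vertex fields), and their extension to the extended OPE family.
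To see this, we check that the other fields from which that family is generated are also of the form \eqref{eq: generators}.

\ms \subsubsec{Bosonic fields}
By \eqref{eq: O}, $-i\pa_{\bfs\nu}\OO[\bfs0]=\Phi_{(0)}[\bfs\nu]-i\beta[\bfs\nu].$
For $\bfs\nu=z^+-z^-$ this is the modified free field
$$\Phi\equiv\Phi_{(b)}=\Phi_{(0)}-2b\arg\frac{w'}w.$$
For $\bfs\nu=z^+-z_0^+$ it is the chiral field $\Phi^+_{(b)}(z,z_0),$ and for $\bfs\nu=z^+-q^+$ it is the rooted chiral field.

\ms \subsubsec{OPE exponentials}
Put $\VV^\alpha(z)=\OO[-i\alpha(z^+-z^-)].$
By \eqref{eq: O} and \eqref{eq: star},
$$\VV^\ve(z+u)\star\VV^\alpha(z)=|u|^{-2\ve\alpha}\big(\VV^{\alpha+\ve}(z)+O(|u|)\big),$$
locally uniformly in $\ve,\alpha\in\C.$
Differentiation at $\ve=0$ gives $\Phi*\VV^\alpha=\pa_\alpha\VV^\alpha.$
By induction, $\Phi^{*k}=\pa_\alpha^k\VV^\alpha|_{\alpha=0}.$
Hence $e^{*\alpha\Phi}=\sum\alpha^k\Phi^{*k}/k!$ is the generator $\VV^\alpha.$

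\ms \section{The generating function} \label{sec: Z}

This section is deterministic.
In Subsection~\ref{ss: Z} we split the correlation function of a vertex field into a singular factor, which does not involve $w,$ and a holomorphic factor $Z.$
In Subsection~\ref{ss: Taylor} we express all correlation functions of $\FF$ through $Z.$

\ms \subsection{Vertex correlations} \label{ss: Z}
By \eqref{eq: Wick}, the insertion \eqref{eq: hat E} adds
$$aL(p^+,x)-\frac a2L(x,q^+)-\frac a2L(x,q^-)$$
to $\beta(x).$
Since $w(p)=1$ and $w(q)=0,$ we get $\wh\E\,\OO[\bfs\sigma]=e^{m[\bfs\sigma]+L[\bfs\sigma]},$ where
\begin{equation} \label{eq: m}
m(z^+)=-b\log\frac{w'}w+\frac a2\log\frac{(1-w)^2}w\quad(z\ne q),\qquad m(q^+)=-\frac a2\log w'(q).
\end{equation}

Let $U_1,\cdots,U_n$ be coordinate discs centered at $z_1,\cdots,z_n,$ with disjoint closures in $D\sm\{q\}.$
For $\zeta\in U_l$ we give $\zeta^+$ the coordinate $\zeta$ and $\zeta^-$ the coordinate $\bar\zeta.$
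Let $\UU$ be the disjoint union of the resulting $2n$ discs $U_l^\pm$ and the two isolated points $q^\pm.$
For $x,y\in\UU$ put
$$K(x,y)=\begin{cases}
L(x,y)-\log(x-y)&\textrm{if $x\ne y$ lie in the same disc $U_l^\pm;$}\\
L(x,y)&\textrm{otherwise.}
\end{cases}$$
Thus on $U_l^+\times U_l^+$ we have
$$K(z^+,\zeta^+)=\log\frac{w(z)-w(\zeta)}{z-\zeta},$$
with the value $\log w'(z)$ on the diagonal.
Since $w$ is univalent and the discs are simply connected, $m$ and $K$ have holomorphic branches on $\UU$ and on all of $\UU\times\UU.$
For any $N$ we define the \emph{generating function}
\begin{equation} \label{eq: Z}
Z(\sigma;x)=e^{m[\bfs\sigma]+K[\bfs\sigma]},\qquad \sigma\in\C^N,\quad\sum\sigma_j=0,\quad x\in\UU^N.
\end{equation}
The points $x_j$ may now coincide, and $Z$ is holomorphic in $(\sigma,x).$
For distinct $x_j$'s,
\begin{equation} \label{eq: split}
\wh\E\,\OO[\bfs\sigma]=Z(\sigma;x)\prod(x_j-x_k)^{\sigma_j\sigma_k},
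\end{equation}
where the product is over the pairs $j<k$ with $x_j,x_k$ in the same disc of $\UU.$

\ms We write $m_t,K_t,Z_t$ for the functions built from $w_t.$
They are defined as long as the discs $U_l$ lie in $D_t.$
By continuity, \eqref{eq: split} holds for $w_t$ with the same branch of the product as at $t=0.$

\ms \subsection{OPE coefficients} \label{ss: Taylor}
We denote by $\pa^IZ$ a partial derivative of $Z,$ of any order $\ge0,$ with respect to the points in the discs and to neutral directions in $\C^N.$

\begin{prop} \label{Taylor}
Let $X\in\FF$ and $M=\wh\E\,X(z_1,\cdots,z_n).$
As long as the discs $U_l$ lie in $D_t,$ the process $M_t$ is a finite sum of terms
$$c\,(\pa^IZ_t)(\sigma;x),\qquad x_j\in\{z_1^\pm,\cdots,z_n^\pm,q^\pm\},$$
where $c,N,I,\sigma,x$ are non-random and independent of $t.$
\end{prop}

\begin{proof}
Derivatives and OPE coefficients commute with multiplication by fields at other nodes, so in the construction of $X$ we can take all products first.
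Differentiating \eqref{eq: star} shows that a product of generators is a generator.
By linearity, we may therefore assume that $X$ comes from a single generator by a finite sequence of derivatives and OPE coefficients.
Each expansion merges two nodes, so every node of the generator ends up at some $z_l.$
We let it vary in $U_l.$

\ms Call a function of distinct nodes \emph{admissible} if it is a finite sum of terms
\begin{equation} \label{eq: admissible}
c\,(\pa^IZ_t)(\sigma;x)\prod(y-y')^\lambda\big(\log(y-y')\big)^k.
\end{equation}
Here each $x_j$ is a signed node or $q^\pm,$ and repetitions are allowed.
The product is finite.
In each factor, $y\ne y'$ are signed nodes in the same disc of $\UU,$ $\lambda\in\C,$ and $k\ge0$ is an integer.
Randomness and time enter only through $Z_t.$
We claim that the correlation function is admissible at every stage of the construction.

\ms For a generator, this follows by differentiating \eqref{eq: split} in the charges.
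Derivatives at a node preserve admissibility, by Leibniz's rule.
Now let $u=\zeta-z\to0$ for two nodes $\zeta,z\in U_l.$
In a term \eqref{eq: admissible}, the factors with $\{y,y'\}=\{\zeta^+,z^+\}$ or $\{\zeta^-,z^-\}$ multiply to a finite combination of the functions \eqref{eq: scale} with constant coefficients.
The rest of the term is a convergent power series in $u,\bar u,$ because $Z_t$ is holomorphic across the diagonals.
Up to factorials, the coefficients of this series are derivatives of that part at $\zeta=z,$ so they are admissible functions of the remaining nodes.
When we multiply out, each function \eqref{eq: scale} receives finitely many contributions.
Hence every OPE coefficient is admissible, and the claim follows.

\ms At the last stage each disc contains only one node, so the products in \eqref{eq: admissible} are empty.
\end{proof}

\ms \section{Connection with radial SLE} \label{sec: SLE}

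In Subsection~\ref{ss: Ito} we compute the It\^o differentials of $m_t$ and $K_t$ and find that $Z_t$ has no drift.
We prove Theorem~\ref{main} in Subsection~\ref{ss: proof} and close with two examples.

\ms \subsection{It\^o differentials} \label{ss: Ito}
For $z\in D_t,$ including $z=q,$ let
$$P_t(z)=\frac{1+w_t(z)}{1-w_t(z)},\qquad H_t(z^+)=\frac i{\sqrt2}\,P_t(z),$$
and
$$A_t(z^+)=\frac12\int_0^t\Big(P_s(z)-\frac12\Big)\,ds-\frac{i\sqrt\kappa}2B_t.$$
As before, the values at $z^-$ are the complex conjugates.

\begin{lem} \label{Ito}
For all $x,y\in\UU,$
\begin{align}
dK_t(x,y)&=-H_t(x)H_t(y)\,dt+dA_t(x)+dA_t(y), \label{eq: dK}\\
dm_t(x)&=H_t(x)\,dB_t-\frac a2\,dt. \label{eq: dm}
\end{align}
\end{lem}

\begin{proof}
By conjugation, we may assume that $x$ has the sign $+.$
We omit $t$ and use the subscripts $1,2$ for the values at two points.
Note that
$$P+1=\frac2{1-w},\qquad P-1=\frac{2w}{1-w},\qquad wP=\frac2{1-w}-2-w.$$
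By \eqref{eq: Loewner}, $\pa_tg=gP,$ while $w_1-w_2=e^{-i\sqrt\kappa B}(g_1-g_2)$ and $w_1\bar w_2=g_1\bar g_2.$
Ordinary calculus gives
\begin{align}
d\log(w_1-w_2)&=\frac{w_1P_1-w_2P_2}{w_1-w_2}\,dt-i\sqrt\kappa\,dB \label{eq: ++}\\
&=\Big(\frac{(P_1+1)(P_2+1)}2-1\Big)\,dt-i\sqrt\kappa\,dB, \nonumber\\
d\log(1-w_1\bar w_2)&=-\frac{w_1\bar w_2(P_1+\bar P_2)}{1-w_1\bar w_2}\,dt=-\frac{(P_1-1)(\bar P_2-1)}2\,dt. \label{eq: +-}
\end{align}
The term $\log(x-y)$ in $K$ does not depend on $t,$ so expanding the products gives \eqref{eq: dK} for $x\ne y.$
In the integrated form of \eqref{eq: ++} we can let the two points merge.
The left-hand side becomes $d\log w',$ and we get \eqref{eq: dK} for $x=y.$

\ms Since $w(q)=0$ and $P(q)=1,$ formula \eqref{eq: ++} and its diagonal case also give
$$d\log w=P\,dt-i\sqrt\kappa\,dB,\qquad d\log\frac{w'}w=\frac{P^2-1}2\,dt,\qquad d\log w'(q)=dt-i\sqrt\kappa\,dB.$$
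As $a\sqrt\kappa=\sqrt2,$ the last identity is \eqref{eq: dm} at $q^+.$
Regarded as a function of $\log w,$ the expression $\log\big((1-w)^2/w\big)$ has first derivative $-P$ and second derivative $-(P^2-1)/2.$
By It\^o's formula,
$$d\log\frac{(1-w)^2}w=i\sqrt\kappa\,P\,dB+\Big(\big(\frac\kappa4-1\big)(P^2-1)-1\Big)\,dt.$$
Substitute these differentials into \eqref{eq: m}.
The terms with $P^2-1$ cancel because $b=a(\kappa/4-1),$ and \eqref{eq: dm} remains.
\end{proof}

\begin{prop} \label{exponential}
For every neutral $\sigma\in\C^N$ and every $x\in\UU^N,$
$$dZ_t(\sigma;x)=Z_t(\sigma;x)\,H_t[\bfs\sigma]\,dB_t.$$
\end{prop}

\begin{proof}
Summing \eqref{eq: dK} and \eqref{eq: dm} against the charges, we find
$$d\big(m_t[\bfs\sigma]+K_t[\bfs\sigma]\big)=H_t[\bfs\sigma]\,dB_t-\frac12H_t[\bfs\sigma]^2\,dt+\Big(\sum_j\sigma_j\Big)\Big(dA_t[\bfs\sigma]-\frac a2\,dt\Big).$$
The last term vanishes by neutrality.
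Now apply It\^o's formula to the exponential.
\end{proof}

\ms \subsection{SLE martingale-observables} \label{ss: proof}
It remains to pass from $Z_t$ to its derivatives.

\begin{proof}[Proof of Theorem~\ref{main}]
For small $r>0$ take the discs $U_l$ of radius $r,$ and let
$$\tau_r=\inf\big\{t:\ t+|B_t|\ge1/r,\ \textrm{ or }\ |w_t|\ge1-r\textrm{ somewhere on the closed discs}\big\}.$$
Before a point $z$ leaves $D_t,$ the modulus $|w_t(z)|$ increases to $1.$
Hence the closed discs lie in $D_t$ for $t\le\tau_r,$ and $\tau_r<\tau.$
If $t<\tau,$ then $\tau_r>t$ for all small $r,$ by continuity of the flow.
Thus $\tau_r\uparrow\tau$ as $r\downarrow0.$

\ms For $t\le\tau_r$ we have $t,|B_t|\le1/r,$ and on the discs $|w_t|\le1-r$ and $|P_t|\le2/r.$
So $\log(1-w_t)$ is bounded there by a non-random constant.
Integrating \eqref{eq: ++} and \eqref{eq: +-}, we see that the same is true of $K_t,$ $\log w_t,$ $\log w_t'$ and $\log w_t'(q),$ and therefore of $m_t.$
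Consequently $Z_{t\wedge\tau_r}(\sigma;x)$ is bounded, uniformly for $x\in\UU^N$ and for $\sigma$ in bounded sets.
By Proposition~\ref{exponential} it is a martingale.

\ms Cauchy's formula represents $(\pa^IZ_{t\wedge\tau_r})(\sigma;x)$ as the integral of these uniformly bounded martingales against a non-random finite complex measure on a small torus about $(\sigma,x).$
By Fubini's theorem it is a martingale too.
Proposition~\ref{Taylor} now shows that $M_{t\wedge\tau_r}$ is a martingale for $M=\wh\E\,X(z_1,\cdots,z_n).$
\end{proof}

\ms \subsection{Examples} \label{ss: egs}
The first observable below is a value of $Z.$
The second involves its derivatives on the diagonal.

\begin{eg*}[Poisson kernel]
Let $\kappa=2,$ so that $a=1$ and $b=-1/2.$
For $\bfs\sigma=-z^+-z^-+q^++q^-,$ the powers of $w,$ $w'$ and $w'(q)$ cancel, and
$$Z=\frac{1-|w|^2}{|1-w|^2}.$$
This is the observable used for loop-erased random walk in \cite{LSW04}.
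\end{eg*}

\begin{eg*}[Virasoro field]
Let $J=\pa\Phi$ and $T=-\frac12J*J+ib\,\pa J.$
We evaluate $m,K,H$ at points with the sign $+.$
Differentiating \eqref{eq: split}, we get $\wh\E\,J=-im'$ and
$$\wh\E\,[J(\zeta)\star J(z)]=-\frac1{(\zeta-z)^2}-\pa_\zeta\pa_zK(\zeta,z)-m'(\zeta)m'(z).$$
On the diagonal, $\pa_\zeta\pa_zK=S_w/6,$ where $S_w$ is the Schwarzian derivative.
Hence
$$M=\wh\E\,T=\frac1{12}S_w+\frac12(m')^2+b\,m'',$$
and Lemma~\ref{Ito} gives $dM_t=(m_t'H_t'+bH_t'')\,dB_t.$
\end{eg*}

\begin{thebibliography}{99}

\bibitem{ABK24}
T.~Alberts, S.-S.~Byun, and N.-G.~Kang, \emph{Conformal field theory of Gaussian free fields in a multiply connected domain}, 2024, \arXiv{2407.08220}.

\bibitem{BB04}
M.~Bauer and D.~Bernard, \emph{CFTs of SLEs: the radial case}, Phys. Lett. B \textbf{583} (2004), 324--330, \arXiv{math-ph/0310032}.

\bibitem{BBC09}
M.~Bauer, D.~Bernard, and L.~Cantini, \emph{Off-critical SLE(2) and SLE(4): a field theory approach}, 2009, \arXiv{0903.1023}.

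\bibitem{Cardy04}
J.~Cardy, \emph{Calogero-Sutherland model and bulk-boundary correlations in conformal field theory}, Phys. Lett. B \textbf{582} (2004), 121--126.

\bibitem{Dubedat09}
J.~Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. \textbf{22} (2009), 995--1054, \arXiv{0712.3018}.

\bibitem{IK13}
K.~Izyurov and K.~Kyt\"ol\"a, \emph{Hadamard's formula and couplings of SLEs with free field}, Probab. Theory Related Fields \textbf{155} (2013), 35--69, \arXiv{1006.1853}.

\bibitem{KM12}
N.-G.~Kang and N.~G.~Makarov, \emph{Radial SLE martingale-observables}, 2012, \arXiv{1208.2789}.

\bibitem{KM13}
N.-G.~Kang and N.~G.~Makarov, \emph{Gaussian free field and conformal field theory}, Ast\'erisque \textbf{353} (2013), \arXiv{1101.1024}.

\bibitem{KM21}
N.-G.~Kang and N.~G.~Makarov, \emph{Conformal field theory on the Riemann sphere and its boundary version for SLE}, 2021, \arXiv{2111.10057}.

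\bibitem{LSW04}
G.~F.~Lawler, O.~Schramm, and W.~Werner, \emph{Conformal invariance of planar loop-erased random walks and uniform spanning trees}, Ann. Probab. \textbf{32} (2004), 939--995.

\bibitem{Polchinski98}
J.~Polchinski, \emph{String theory. Vol.~I}, Cambridge University Press, Cambridge, 1998.

\bibitem{SS13}
O.~Schramm and S.~Sheffield, \emph{A contour line of the continuum Gaussian free field}, Probab. Theory Related Fields \textbf{157} (2013), 47--80.

\bibitem{SW05}
O.~Schramm and D.~B.~Wilson, \emph{SLE coordinate changes}, New York J. Math. \textbf{11} (2005), 659--669, \arXiv{math/0505368}.

\bibitem{TV15}
A.~Tochin and A.~Vasil'ev, \emph{Coupling of Gaussian free field with general slit SLE}, 2015, \arXiv{1506.06861}.

\end{thebibliography}

\end{document}
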